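\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm{b}}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
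\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Dense Trees and Johnson's Dimension Problem\\ for Separable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 2$, we construct a finitely generated group whose bounded cohomology vanishes above degree $n$ for all separable dual Banach modules, and is non-zero in degree $n$ for an irreducible unitary representation. The separable version of Johnson's dimension therefore takes every value except $1$, whereas Johnson's dimension itself is always $0$ or $\infty$ by a recent theorem of Monod and Zhou. Our groups act on dense trees, and we compute their bounded cohomology in all degrees.
\end{abstract}

\section{Introduction}

In this paper, we determine the possible values of the bounded cohomological dimension of a group when the coefficients are separable. Johnson's dimension $\cd_{\mathrm b}(G)$ of a group $G$ is the supremum of the degrees $n$ such that $\Hb^n(G,E)\neq0$ for some dual Banach $G$-module $E$. It is zero exactly when $G$ is amenable, and Johnson raised the question of which other values occur (\cite{Joh72}). Monod and Zhou recently answered it: $\cd_{\mathrm b}(G)=\infty$ for every non-amenable group (\cite{MZ26}).

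The modules in their proof are $L^\infty$-spaces obtained by measurable induction, and are not separable. This cannot be avoided. Lamplighter groups (Monod, \cite{Mon22}) and groups with commuting cyclic conjugates (Campagnolo et al., \cite{CFLM}) need not be amenable, yet their bounded cohomology vanishes in positive degrees for all separable dual modules. Applications to rigidity, on the other hand, rest on unitary representations and other separable modules (see for instance \cite{MS04,MS06}). Johnson's question thus remains for the invariant
$$
\cd_\sep(G):=\sup\{n:\Hb^n(G,E)\neq0\text{ for some separable dual $G$-module }E\},
$$
and for its analogue $\cd_{\mathrm u}(G)$ defined with unitary representations. The value $1$ is excluded, because $\Hb^1(G,E)=0$ for such modules by the fixed point theorem of Namioka and Phelps (\cite{NP75}). Non-abelian free groups have the value $\infty$ (\cite{MZ26}). We know of no earlier example with a finite non-zero value.

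The closest earlier results concern groups acting on trees and dendrites. For the locally compact group of automorphisms of a regular tree, Zhao showed that the continuous bounded cohomology with \emph{irreducible} unitary coefficients vanishes in all positive degrees other than $2$ (\cite{Zha25}). Duchesne and Monod extended the cocycle of Monod and Shalom (\cite{MS04}) from trees to dendrites (\cite{DM18}). With Wesolek, they used it to construct non-zero classes for kaleidoscopic groups, some of them in arbitrarily high degrees (\cite{DMW19}).

Here is our main result, which will be deduced from Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} below.

\begin{main}
For every integer $n\geq2$, there is a group $\Lambda_n$ generated by three elements such that
\begin{enumerate}[nosep]
\item $\Hb^m(\Lambda_n,E)=0$ for all $m>n$ and all separable dual $\Lambda_n$-modules $E$;
\item $\Hb^n(\Lambda_n,\pi_n)\neq0$ for some irreducible unitary representation $\pi_n$;
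\item $\Hb^m(\Lambda_n,\R)=0$ for all $m\geq1$.
\end{enumerate}
Consequently, the values taken by $\cd_\sep$ and by $\cd_{\mathrm u}$ on finitely generated groups are exactly $0,2,3,4,\dots,\infty$.
\end{main}

We now describe the groups (see Sections \ref{sec:trees} and \ref{sec:groups} for details). Let $\Gamma$ be a countable group of permutations of a countable set $\Omega$ with $|\Omega|\geq3$. We build a countable tree $T$ in which branch points are dense on every arc, and the directions at each branch point are colored by $\Omega$. We then define a group $\hG$ of automorphisms of $T$ with local action $\Gamma$. It is a variant of the kaleidoscopic groups of \cite{DMW19}, which in turn follow Burger and Mozes (\cite{BM00}). The difference is that the germ of an element of $\hG$ at a point is determined by the image of the point and the local action. The group $\hG$ carries a natural topology and has dense subgroups generated by three elements (Proposition \ref{prop:fg}).

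Let $G\leq\hG$ be a dense subgroup and let $p$ be a branch point. The stabilizer $G_p$ maps onto $\Gamma$, and we denote the kernel by $N$. For a Banach $\Gamma$-module $F$, let $Z^2(\Omega,F)$ be the module of bounded alternating cocycles $\Omega^3\to F$.

\begin{mainthm}\label{thm:A}
Let $G\leq\hG$ be dense and let $E$ be a separable dual $G$-module. Then $\Hb^1(G,E)=0$, and
$$
\Hb^n(G,E)\simeq\Hb^{n-2}\big(\Gamma,Z^2(\Omega,E^N)\big)\qquad\text{for all }n\geq2.
$$
\end{mainthm}

If $\Gamma$ is finite, only degree $2$ survives. For the symmetric group, one representation accounts for everything. Let $\rho$ be the second exterior power of the standard representation of $\Sym(d)$.

\begin{mainthm}\label{thm:B}
Let $\Gamma=\Sym(d)$ act on $d\geq3$ colors and let $G\leq\hG$ be dense. Then $\pi_0:=\Ind_{G_p}^G\rho$ is irreducible, and for every unitary representation $\pi$ of $G$ one has
$$
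\Hb^n(G,\pi)\simeq\begin{cases}\Hom_G(\pi_0,\pi)&\text{if }n=2,\\ 0&\text{if }n=1\text{ or }n\geq3.\end{cases}
$$
\end{mainthm}

The representation $\pi_0$ is the analogue of the first member of the infinite family of representations with non-zero second bounded cohomology found in \cite{Zha25}. In Theorem \ref{thm:B} there is no other member, the group may be finitely generated, and $\pi$ need not be irreducible.

To reach higher dimensions, we choose a local action that shifts the degree by one. Let $\Lambda$ be a countable group acting faithfully on a countably infinite set $Y$. Put $W:=\bigoplus_Y\Z/2\Z$, and let $\Gamma:=W\rtimes\Lambda$ act affinely on $\Omega:=W$.

\begin{mainthm}\label{thm:C}
Suppose that the set-wise stabilizers in $\Lambda$ of the non-empty finite subsets of $Y$ are uniformly acyclic (Definition \ref{def:unif}). Let $G\leq\hG$ be dense, let $E$ be a separable dual $G$-module, and put $F:=E^N$. Then
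$$
\Hb^m(G,E)\simeq\Hb^{m-1}(\Lambda,F/F^W)\qquad\text{for all }m\geq3.
$$
Moreover, $\Hb^m(G,\R)=0$ for all $m\geq1$.
\end{mainthm}

The proof of Theorem \ref{thm:A} uses the aligned cochains of Bucher and Monod (\cite{BM19}), but only on points of valency two. The resulting complex is not exact: its first cohomology records the missing branch points. Its terms are acyclic modules by \cite{CFLM}, as in the computations for highly transitive actions in \cite{FLM23,MN23}. The main new step is the Cone Lemma (\ref{lem:cone}), which shows that the equivariant aligned cochains form an exact complex whenever the coefficients are separable.

\medbreak
\noindent\textbf{Outline of the paper.} Section \ref{sec:trees} constructs the tree and Section \ref{sec:groups} the groups. Section \ref{sec:coh} gathers what we need from bounded cohomology. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:AB}. Section \ref{sec:C} proves Theorem \ref{thm:C} and constructs the groups $\Lambda_n$.

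\section{Notation and Preliminaries on Dense Trees}\label{sec:trees}

Fix $\Gamma\leq\Sym(\Omega)$ as in the introduction. Our tree has two \textbf{kinds} of points. \textbf{Branch points} have color set $\Omega$ and local group $\Gamma$. \textbf{Regular points} have two colors and local group $\Sym(2)$. A \textbf{type} is a kind together with an ordered pair of distinct colors of that kind. Fix a sequence $\theta_1,\theta_2,\dots$ in which every type occurs infinitely often.

A \textbf{leg} of a point $x$ is a segment issuing from $x$, parametrized affinely by $[0,1]$. Start with a branch point $p$ and one leg for each color, glued together at $p$. Given a leg of $x$ of color $\omega$ and $i\geq1$, mark the midpoint $x_{\omega,i}$ of the subsegment $[\frac1{i+1},\frac1i]$ of that leg. If $\theta_i=(\kappa,\alpha,\beta)$, then $x_{\omega,i}$ is given the kind $\kappa$. Its legs of colors $\alpha$ and $\beta$ are the halves of the subsegment that point towards $x$ and away from $x$, respectively. For each of its other colors, we glue a new segment of length one at $x_{\omega,i}$ as a leg. Repeat this for all new legs, indefinitely.

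The union is a real tree $\cT$. We denote by $T$ the countable set of marked points, and by $B$ and $R$ the sets of branch points and regular points in it. The points of parameter $1/i$ on a leg are called \textbf{gaps}. They are never marked.

For $x,y\in T$, we write $[x,y]$ and $(x,y)$ for the traces on $T$ of the closed and the open arc between them. An \textbf{automorphism} of $T$ is a bijection that preserves betweenness. A \textbf{direction} at $x$ is the trace of a component of $\cT\setminus\{x\}$. Each direction starts with one leg of $x$ and takes its color. We write $c_x(y)$ for the color of the direction containing $y$. A point $z\in(x,y)$ has a type, given by its kind and the pair $(c_z(x),c_z(y))$. Since the arc from $x$ to $y$ starts along a leg of $x$, \emph{every type occurs in $(x,y)$, arbitrarily close to $x$}.

The median of three points of $T$ lies in $T$. A \textbf{finite subtree} is a non-empty finite subset $S\subset T$ closed under medians. Two of its points $x\neq y$ are \textbf{adjacent} if $(x,y)\cap S=\varnothing$. A \textbf{half-tree} $U$ is a direction at a regular point $\partial U$. We write $U^*$ for the other direction at $\partial U$, and put $\overline U:=U\cup\{\partial U\}$.

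The \textbf{cell} $C(x)$ consists of $x$ and all its descendants in the construction. Two cells are either nested or disjoint, and $C(x)$ contains all but at most two of the directions at $x$. Let $k$ be a function from the colors of $x$ to the positive integers that equals $1$ outside a finite set. The corresponding \textbf{box} at $x$ is
$$
O(x,k):=\{x\}\cup\bigcup_\omega\bigcup_{i\geq k(\omega)}C(x_{\omega,i}).
$$
Equivalently, it consists of the points that are not separated from $x$ by any of the gaps of parameter $1/k(\omega)$ on the legs $\omega$. Thus a box is convex, and contains all but finitely many directions at $x$.

We give $T$ the topology in which the boxes at $x$ form a neighborhood basis of $x$. Since cells are nested or disjoint, this topology is Hausdorff and every box is open and closed. Directions are open, by convexity of boxes.

The construction inside a leg does not depend on the leg. Hence, if $x$ and $y$ have the same kind and $\gamma$ lies in their local group, there is a \textbf{canonical map}
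$$
\phi_{x,y,\gamma}:C(x)\longrightarrow C(y).
$$
It sends $x$ to $y$ and $x_{\omega,i}$ to $y_{\gamma\omega,i}$, and agrees with $\phi_{x_{\omega,i},\,y_{\gamma\omega,i},\,1}$ on $C(x_{\omega,i})$. It preserves betweenness and kinds, permutes the colors at $x$ by $\gamma$, and preserves the colors at all other points. Canonical maps send boxes to boxes, and $\phi_{y,z,\gamma'}\circ\phi_{x,y,\gamma}=\phi_{x,z,\gamma'\gamma}$.

\section{Locally Canonical Automorphisms}\label{sec:groups}

\begin{defn}
Let $\hG$ be the group of automorphisms $g$ of $T$ that agree near every $x\in T$ with a canonical map $\phi_{x,gx,\gamma}$. We call $\loc(g,x):=\gamma$ the \textbf{local action} of $g$ at $x$.
\end{defn}

The following consequence of the definition will be used throughout. If $g\in\hG$ fixes $x$ and a direction at $x$, then $g$ fixes all points of that direction close to $x$. In particular, an element that preserves a half-tree $U$ is the identity near $\partial U$.

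\subsection{Dense Subgroups}

A \textbf{partial isomorphism} consists of a finite subtree $S$, a kind-preserving injection $\psi:S\to T$, and elements $\gamma_x$ of the local groups of the points $x\in S$, such that
$$
c_{\psi x}(\psi y)=\gamma_x\,c_x(y)\qquad\text{for all distinct }x,y\in S.
$$
Then $\psi$ preserves betweenness, and $\psi S$ is a finite subtree. We say that $g\in\hG$ \textbf{realizes} it if $gx=\psi x$ and $\loc(g,x)=\gamma_x$ for all $x\in S$. The next lemma adapts the back-and-forth argument of \cite{DMW19} to boxes.

\begin{lem}\label{lem:ext}
Every partial isomorphism is realized by an element of $\hG$.
\end{lem}

\begin{proof}
Call a partial isomorphism \emph{boxed} if each $x\in S$ comes with a box $O_x=O(x,k_x)$ such that the following hold, where $O_x':=\phi_{x,\psi x,\gamma_x}(O_x)$.
\begin{enumerate}[label=(\alph*),nosep]
\item The boxes $O_x$ are pairwise disjoint, and so are the boxes $O_x'$.
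\item One has $k_x(\omega)\geq2$, unless the direction $\omega$ at $x$ lies in $C(x)$ and the direction $\gamma_x\omega$ at $\psi x$ lies in $C(\psi x)$.
\item If $x$ and $y$ are adjacent, then $(x,y)\not\subset O_x\cup O_y$ and $(\psi x,\psi y)\not\subset O_x'\cup O_y'$.
\end{enumerate}
All sufficiently small boxes satisfy these conditions. By (b), a direction at $x$ lies in $O_x$ if and only if the corresponding direction at $\psi x$ lies in $O_x'$.

Let $\Phi$ be the union of the canonical maps $O_x\to O_x'$. We claim that it preserves betweenness. It suffices to show, for $u\in O_x$ and $v\neq u$ in the domain, that $c_{\Phi u}(\Phi v)$ equals $c_u(v)$ if $u\neq x$, and $\gamma_xc_u(v)$ if $u=x$. This is clear when $v\in O_x$. Suppose that $v\in O_y$ with $y\neq x$, and let $\omega:=c_x(y)$. By convexity, $v$ lies in the direction $\omega$, beyond the gap that bounds $O_x$. So does the point $x_{\omega,k_x(\omega)-1}\in C(x)$, and the two therefore have the same color when seen from $u$. The same holds for $\Phi v$ and the canonical image of that point. The claim follows.

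Next, we enlarge the boxed partial isomorphism so that its boxes cover a given point $z\notin\bigcup O_x$. Let $m$ be the projection of $z$ to the convex hull of $S$.

Suppose first that $m\notin S$, so that $m\in(x,y)$ for adjacent $x,y$. Then $m$ lies in no box, since otherwise $z$ would lie in the same one. By (c), and because boxes are closed, the interval $(\psi x,\psi y)$ has a subinterval that meets no box $O'_w$. Choose in it a point $m'$ of the same type as $m$. Extend $\psi$ by $m\mapsto m'$, with $\gamma_m=1$ and a small box at $m$.

Now either $z$ is covered, or we are in the case $m\in S$. In that case, the direction of $z$ at $m$ does not meet $S$ and is not contained in $O_m$. The corresponding direction at $\psi m$ therefore contains a point $z'$ outside all boxes, of the same kind as $z$, with $c_{z'}(\psi m)=c_z(m)$. Extend $\psi$ by $z\mapsto z'$, with $\gamma_z=1$ and a small box at $z$.

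In both steps, the new point and its image lie outside the closed union of the old boxes. Hence (a)--(c) persist if the new box is small enough. The inverse of a boxed partial isomorphism is boxed, so we may alternate between the two sides and exhaust $T$ on both. The union of the maps $\Phi$ is the required element.
\end{proof}

For a finite subtree $S$ and a subgroup $G\leq\hG$, put
$$
N_S(G):=\{g\in G: gx=x\text{ and }\loc(g,x)=1\text{ for all }x\in S\}.
$$
The subgroups $N_S(\hG)$ form a neighborhood basis of the identity for a second countable group topology on $\hG$. By Lemma \ref{lem:ext}, a subgroup $G$ is \textbf{dense} if and only if it realizes every partial isomorphism.

A dense subgroup $G$ is transitive on $B$, and the local action maps $G_p$ onto $\Gamma$ with kernel $N=N_{\{p\}}(G)$. The group $N$ has no finite orbit on $T\setminus\{p\}$. For each $k\geq0$, the group $G$ is also transitive on the set
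$$
\cC_k:=\{(U_0,\dots,U_k): U_0\supsetneq\dots\supsetneq U_k\text{ are half-trees}\}
$$
of \textbf{chains}. The stabilizer $G_\sigma$ of a chain $\sigma$ is $N_S(G)$, where $S$ is its set of boundary points.

A group has \textbf{commuting $\Z$-conjugates} if for every finitely generated subgroup $H$ there is an element $t$ with $[H,t^jHt^{-j}]=1$ for all $j\geq1$.

\begin{lem}\label{lem:disp}
If $G$ is dense and $S$ is a finite subtree, then $N_S(G)$ has commuting $\Z$-conjugates.
\end{lem}

\begin{proof}
Let $H\leq N_S(G)$ be finitely generated, and let $\supp H$ be the set of points that it moves. Then $H$ fixes point-wise a box $O_x$ at each $x\in S$.

The set $T\setminus S$ is partitioned into pieces of two sorts, each preserved by $N_S(G)$. A piece of the first sort is a direction at some $x\in S$ that does not meet $S$. A piece of the second sort is the set of points whose projection to the convex hull of $S$ lies in $(x,y)$, for adjacent $x,y$. Only finitely many pieces $D$ meet $\supp H$.

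For each of them, choose half-trees $U_D\supsetneq U_D'$ that do not contain $x$, have their boundary points in $D$, and satisfy
$$
D\cap\supp H\subset U_D\setminus U_D'.
$$
To do so, take $\partial U_D$ on the leg of $x$, close to $x$. For the first sort, let $U_D'$ hang off this leg at a branch point of $O_x$ beyond $\partial U_D$. For the second sort, take $\partial U_D'\in(x,y)$ close to $y$.

By density, there is $t\in N_S(G)$ with $tU_D=U_D'$ for all these $D$. For $j\geq1$, it follows that $t^j(D\cap\supp H)\subset D\cap U_D'$. So $H$ and $t^jHt^{-j}$ have disjoint supports.
\end{proof}

\subsection{Finite Generation}

We encode countably many elements in a single one, following B.~H. Neumann and H. Neumann (\cite{NN59}).

\begin{prop}\label{prop:fg}
The group $\hG$ has a dense subgroup generated by three elements.
\end{prop}

\begin{proof}
For a half-tree $U$, let $\hG(U)$ be the subgroup of elements supported in $U$. An element that preserves $U$ is the identity near $\partial U$, so the stabilizer of $U$ is $\hG(U)\times\hG(U^*)$. By Lemma \ref{lem:ext}, the group $\hG(U)$ is transitive on the half-trees strictly contained in $U$.

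Choose half-trees $U$ and $U'$ with $U^*\subsetneq U'$, so that $U\cup U'=T$. We claim that the group $H:=\langle\hG(U),\hG(U')\rangle$ equals $\hG$. Some half-tree lies in $U\cap U'$, so the half-trees strictly contained in $U$ or in $U'$ lie in a single $H$-orbit. This orbit contains $V$ or $V^*$ for every half-tree $V$, and it contains both if $\partial V\in(\partial U,\partial U')$. Hence $H$ is transitive on half-trees. It also contains the stabilizer of $U$, which proves the claim.

Choose $s\in\hG$ with $sU=U'$. It now suffices to find $a,t\in\hG$ such that the closure of $\langle a,t\rangle$ contains $\hG(U)$. Choose half-trees $V_0\supsetneq V_1$ with $\overline U\subset V_0\setminus\overline{V_1}$, and $t\in\hG$ with $tV_0=V_1$. Put $V_n:=t^nV_0$ and $v_n:=\partial V_n$. The sets $t^n\overline U$, $n\in\Z$, are pairwise disjoint.

We show that the family $(t^nU)_{n\geq0}$ is locally finite. Suppose that every box at some point $x$ meets infinitely many of its members. Since $\overline{V_{n+1}}$ is closed and contained in $V_n$, we have $x\in V_n$ for all $n$. The points $v_n$ then lie in order on $[v_0,x]$, and $v_{n+1}$ separates $x$ from $t^nU$. By convexity of boxes, $v_n\to x$. Hence $t$ fixes $x$ and the direction at $x$ containing the $v_n$. But then $tv_n=v_n$ for large $n$, a contradiction.

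Let $(d_k)_{k\geq1}$ be a sequence in which every element of a countable dense subset of $\hG(U)$ occurs infinitely often. Let $a$ act as $t^{2^k}d_kt^{-2^k}$ on $t^{2^k}U$ for each $k$, and trivially elsewhere. By local finiteness, $a\in\hG$. The element $t^{-2^k}at^{2^k}$ agrees with $d_k$ on $U$. The rest of its support lies in a locally finite union of sets $t^nU$ with $|n|\geq2^{k-1}$. As each point lies in at most one set $t^n\overline U$, we get $d_k^{-1}t^{-2^k}at^{2^k}\to1$. So the closure of $\langle a,t\rangle$ contains every $d_k$.
\end{proof}

\section{Bounded Cohomology}\label{sec:coh}

From now on, groups are regarded as discrete and Hilbert spaces are separable. A \textbf{Banach module} is a Banach space with an action by linear isometries. A \textbf{separable dual module} is the dual of a Banach module, assumed separable in norm. Weak*-closed submodules of such a module, and quotients by them, are again separable dual modules. The bounded cohomology $\Hb^*(G,M)$ is the cohomology of the complex $\ell^\infty(G^{*+1},M)^G$.

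\begin{defn}\label{def:unif}
A group $H$ is \textbf{acyclic} if $\Hb^q(H,E)=0$ for all $q\geq1$ and all separable dual modules $E$. A family of groups is \textbf{uniformly acyclic} if there are constants $K_q$, $q\geq1$, with the following property: for every group in the family and every separable dual module, each bounded $q$-cocycle $f$ has a primitive of norm at most $K_q\|f\|$.
\end{defn}

Amenable groups are acyclic (\cite{Joh72}). We also use the following special case of the main theorem of \cite{CFLM}.

\begin{thm}[\cite{CFLM}, Theorem 1.3]\label{thm:ccc}
Every group with commuting $\Z$-conjugates is acyclic.
\end{thm}

The next three facts are standard for discrete groups (see Sections 8.2, 10.1 and 12 of \cite{Mon01}).
\begin{enumerate}[label=(F\arabic*)]
\item A short exact sequence of Banach $G$-modules induces a long exact sequence in bounded cohomology.
\item Let $H\leq G$ and let $M$ be a Banach $H$-module. The $G$-module of bounded $H$-equivariant maps $G\to M$ has bounded cohomology $\Hb^*(H,M)$. This isomorphism comes from a homotopy equivalence whose norms depend only on the degree. Hence, if $G$ acts on a set $X$ with uniformly acyclic stabilizers, then $\Hb^q(G,\ell^\infty(X,E))=0$ for all $q\geq1$ and all separable dual modules $E$.
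\item If $H\trianglelefteq G$ and $\Hb^q(H,M)=0$ for all $q\geq1$, then inflation gives $\Hb^*(G/H,M^H)\simeq\Hb^*(G,M)$. Indeed, the $H$-invariants of the standard resolution of $M$ then form a resolution of $M^H$ by $G/H$-modules without higher cohomology.
\end{enumerate}

Define classes of groups $\cP_r$ as follows. The class $\cP_0$ consists of the trivial group. A group $H$ lies in $\cP_{r+1}$ if it has normal subgroups $H_1\leq H_2$ such that $H_1$ has commuting $\Z$-conjugates, $H_2/H_1\in\cP_r$, and $H/H_2$ is amenable. By induction, each $\cP_r$ is closed under direct sums.

\begin{lem}\label{lem:unif}
Each class $\cP_r$ is uniformly acyclic.
\end{lem}

\begin{proof}
Every group in $\cP_r$ is acyclic, by induction, Theorem \ref{thm:ccc} and (F3). Suppose that uniformity fails in degree $q$. Then there are groups $H_i\in\cP_r$, separable dual $H_i$-modules $E_i$, and $q$-cocycles $f_i$ of norm one without a primitive of norm at most $4^i$. The $\ell^2$-sum of the $E_i$ is a separable dual module for $\bigoplus H_i\in\cP_r$. The cocycle with coordinates $2^{-i}f_i$ therefore has a bounded primitive $b$. Restricting $b$ to $H_i$ and taking the $i$-th coordinate yields a primitive of $f_i$ of norm at most $2^i\|b\|$. This is a contradiction for large $i$.
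\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

Throughout this section, $G\leq\hG$ is dense and $E$ is a separable dual $G$-module. Limits in $E$ are taken in the weak*-topology.

\subsection{Aligned Cochains}

A tuple of regular points is \textbf{aligned} if it is contained in an interval. Let $\cA^k$ be the $G$-module of bounded alternating maps from aligned $(k+1)$-tuples to $E$, with the usual coboundary $d$. Let $Z^k\subset\cA^k$ be the submodule of cocycles. Every pair is aligned, so $Z^0=E$, and for $f\in\cA^1$ the coboundary $df$ makes sense on all triples.

Let $\cZ$ be the $G$-module of bounded families $(\zeta_m)_{m\in B}$, where $\zeta_m$ is an $E$-valued alternating $2$-cocycle on the set of directions at $m$.

\begin{lem}\label{lem:H1}
There is an exact sequence of Banach $G$-modules
$$
0\longrightarrow\cA^0/E\overset{d}\longrightarrow Z^1\overset{D}\longrightarrow\cZ\longrightarrow0.
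$$
\end{lem}

\begin{proof}
Let $f\in Z^1$, so that $df$ vanishes on aligned triples. Given three distinct directions at $m\in B$, choose regular points $x,y,z$ in them, and let $(Df)_m$ take the value $df(x,y,z)$. This does not depend on the choices. Indeed, if $x'\in(m,x)$ is regular, then $(x,x',y)$ and $(x,x',z)$ are aligned, so $df(x,y,z)=df(x',y,z)$; and any two points of a direction have such an $x'$ in common. Since $ddf=0$, we have $Df\in\cZ$. The map $D$ is bounded and equivariant.

Fix $o\in R$. We have $Df=0$ if and only if $df$ vanishes on all triples, that is, if and only if $f$ is the coboundary of $f(o,\cdot)$. This gives exactness in the middle.

Given $\zeta\in\cZ$, identify directions with their colors and put
$$
h(x,y,z):=\sum_{m\in B}\zeta_m\big(c_m(x),c_m(y),c_m(z)\big).
$$
Since $\zeta_m$ is alternating, a term vanishes unless the triple is not aligned and $m$ is its median. So $h$ is a bounded alternating cocycle on $R^3$ that vanishes on aligned triples. Then $f:=h(o,\cdot,\cdot)$ lies in $Z^1$ and $Df=\zeta$.
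\end{proof}

\begin{lem}\label{lem:H2}
The map $d:\cA^{k-1}\to Z^k$ is surjective for every $k\geq2$.
\end{lem}

\begin{proof}
Let $f\in Z^k$ and fix $o\in R$. Let $\mathcal V$ be the set of tuples that remain aligned when $o$ is added. It is closed under taking faces. After subtracting the coboundary of the cochain that equals $f(o,\cdot)$ on $\mathcal V$ and zero elsewhere, we may assume that $f$ vanishes on $\mathcal V$.

If an aligned tuple is not in $\mathcal V$, then $o$ projects to a branch point $m$ in the interior of its convex hull. The tuple then lies in two directions $\alpha,\beta$ at $m$ and meets both, and neither contains $o$. Fix such data $(m,\{\alpha,\beta\})$. Let $\mathcal K$ be the set of tuples contained in an interval $[x,y]$ with $x\in\alpha$ and $y\in\beta$. A tuple of $\mathcal K$ belongs to $\mathcal V$ exactly when it is \emph{one-sided}, that is, contained in $\alpha$ or in $\beta$.

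The sets $R\cap(m,x)$ with $x\in\alpha$ form a filter base. Choose an ultrafilter containing it, and write $\lim_{x\to m}$ for the corresponding limit. Define $\lim_{y\to m}$ in $\beta$ in the same way. For $\sigma\in\mathcal K$, the tuple $(x,\sigma)$ lies in $\mathcal K$ once $x$ is close to $m$. Put
$$
b(\sigma):=\lim_{x\to m}f(x,\sigma).
$$
Then $db=f$ on $\mathcal K$, and $b$ vanishes on tuples in $\alpha$. On tuples in $\beta$, the cochain $b$ is a cocycle of degree $k-1\geq1$. Put $u(\sigma):=\lim_{y\to m}b(y,\sigma)$ for $\sigma$ in $\beta$, and $u(\sigma):=0$ for the other tuples of $\mathcal K$. Then $b-du$ is a primitive of $f$ on $\mathcal K$. It vanishes on one-sided tuples and has norm at most $(k+1)\|f\|$.

These primitives, extended by zero on $\mathcal V$, fit together to a bounded primitive of $f$.
\end{proof}

\subsection{The Cone Lemma}

For a chain $\tau$, let $\tau^i$ be the chain obtained by deleting its $i$-th term. With these face maps, $\ell^\infty(\cC_*,E)$ is a complex of $G$-modules. We would like to contract its equivariant part by coning off from a half-tree that contains a given chain. The difficulty is that the choice of this half-tree is not equivariant, and separability is what removes the choice. For continuous actions of Polish groups, a related phenomenon appears in the work of Ibarluc\'ia (\cite{Iba16}).

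\begin{lem}[The Cone Lemma]\label{lem:cone}
Let $k\geq1$. Every equivariant cocycle $f\in\ell^\infty(\cC_k,E)$ is the coboundary of an equivariant element of $\ell^\infty(\cC_{k-1},E)$.
\end{lem}

\begin{proof}
Fix a chain $\Sigma=(U_0,\dots,U_M)$, where $M\geq k$ will be chosen at the end, and a half-tree $Y_0\supsetneq U_0$. Let $J$ be the set of half-trees strictly between $Y_0$ and $U_0$. Under inclusion, $J$ is a countable dense linear order. By an \emph{interval} we mean here a non-empty open interval with endpoints in $J$. For $Y\in J$, put
$$
F(Y):=\big(f(Y,\sigma)\big)_\sigma,
$$
where $\sigma$ runs over the subchains of $\Sigma$ that lie in $\cC_{k-1}$. Thus $F$ is a bounded map into a finite power of $E$. For an interval $I$, let $K_I$ be the weak*-closure of $F(I)$, which is compact.

\medskip
\emph{Step 1: the sets $K_I$ have a common point.} By compactness, it suffices to treat finitely many intervals $I_1,\dots,I_r$. After shrinking and reordering them, we may assume that $I_1<\dots<I_r$ and that all their endpoints are distinct.

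For each irrational cut $t$ of $J$, choose a point $w_t$ in the intersection of the $K_I$ over all intervals $I$ around $t$. Let $\varepsilon>0$. There are uncountably many cuts and $E$ is separable, so there are cuts $t_1<\dots<t_r$ with $\|w_{t_j}-w_{t_1}\|<\varepsilon$ for all $j$. Surround them by intervals $I_1'<\dots<I_r'$ with distinct endpoints. By transitivity on chains, some $g\in G_\Sigma$ maps $I_j'$ onto $I_j$ for each $j$. Since $g$ is weak*-continuous and $f$ is equivariant, $gK_{I_j'}=K_{I_j}$. So there are points $v_j\in K_{I_j}$ with $\|v_j-v_1\|<\varepsilon$. Now let $\varepsilon\to0$ and pass to a weak*-cluster point. As the norm is weak*-lower semicontinuous, we obtain a point of $K_{I_1}\cap\dots\cap K_{I_r}$.

Fix a point $(w_\sigma)_\sigma$ that lies in every $K_I$. Then $\|w_\sigma\|\leq\|f\|$, and the cocycle identity gives
\begin{equation}\label{eq:cone}
f(\tau)=\sum_{i=0}^k(-1)^iw_{\tau^i}\qquad\text{for every subchain $\tau\in\cC_k$ of $\Sigma$.}
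\end{equation}

\emph{Step 2: the vector $w_\sigma$ is fixed by $G_\sigma$.} Let $H$ be the stabilizer of $w_\sigma$ in $G_\sigma$. Suppose that $g\in G_\sigma$ preserves some $Y\in J$. Then $g$ is the identity near $\partial Y$, so it preserves every half-tree in some interval $I$. It therefore fixes $f(Y',\sigma)$ for all $Y'\in I$, and hence fixes $w_\sigma$. Thus $H$ contains every element of $G_\sigma$ that preserves a member of $J$.

Now let $g\in G_\sigma$ be arbitrary. Let $V$ be the first term of $\sigma$, and fix $Y_1\in J$. Since $g$ is the identity near $\partial V$, it preserves a half-tree $Y$ strictly between $Y_1$ and $V$. By transitivity on chains, some $h\in G_\sigma$ preserves $Y_1$ and maps $Y$ into $J$. Then $h\in H$. Also $hgh^{-1}\in H$, because it preserves $hY$. So $g\in H$.

\medskip
\emph{Step 3: conclusion.} Let $\cB$ be the set of equivariant elements of $\ell^\infty(\cC_{k-1},E)$ of norm at most $\|f\|$. As $G$ is transitive on $\cC_{k-1}$, evaluation at any chain $\sigma$ identifies $\cB$ with a closed ball in $E^{G_\sigma}$. So $\cB$ is compact and metrizable in the weak*-topology, and we fix a metric on it. By Step 2, for each subchain $\sigma\in\cC_{k-1}$ of $\Sigma$ there is $b_\sigma\in\cB$ with $b_\sigma(\sigma)=w_\sigma$.

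Fix $\tau_0\in\cC_k$ and consider the closed set
$$
X:=\Big\{(b_0,\dots,b_k)\in\cB^{k+1}:\ f(\tau_0)=\sum_{i=0}^k(-1)^ib_i(\tau_0^i)\Big\},
$$
which does not depend on $\Sigma$. By \eqref{eq:cone} and transitivity on $\cC_k$, it contains $(b_{\tau^0},\dots,b_{\tau^k})$ for every subchain $\tau\in\cC_k$ of $\Sigma$.

Partition $\cB$ into finitely many sets of diameter less than $\varepsilon$. By Ramsey's theorem, if $M$ is large enough, there is a subchain $\tau$ for which $b_{\tau^0},\dots,b_{\tau^k}$ all lie in the same set. So $X$ comes arbitrarily close to the diagonal, and by compactness it contains a point $(b,\dots,b)$. Then $db$ and $f$ agree at $\tau_0$, and hence everywhere.
\end{proof}

\subsection{The General Formula}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Every aligned set of $k+1$ regular points is the set of boundary points of exactly two chains, $(U_0,\dots,U_k)$ and $(U_k^*,\dots,U_0^*)$. Exchanging them and multiplying by $(-1)^{k(k+1)/2}$ defines an equivariant involution of the complex $\ell^\infty(\cC_*,E)$. Its fixed subcomplex is $\cA^*$, which is therefore a direct summand.

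The stabilizer of a chain is acyclic by Lemma \ref{lem:disp} and Theorem \ref{thm:ccc}. So (F2) gives
\begin{equation}\label{eq:acyclic}
\Hb^q(G,\cA^k)=0\qquad\text{for all }q\geq1,\ k\geq0.
\end{equation}
By Lemma \ref{lem:cone}, the complex $(\cA^*)^G$ is exact in positive degrees.

By Lemma \ref{lem:H2}, the sequence $0\to Z^k\to\cA^k\to Z^{k+1}\to0$ is exact for every $k\geq1$. Together with \eqref{eq:acyclic}, this gives
$$
\Hb^q(G,Z^1)\simeq\Hb^1(G,Z^q)\simeq(Z^{q+1})^G/\,d\big((\cA^q)^G\big)=0\qquad\text{for all }q\geq1.
$$
Moreover, $(Z^1)^G=d\big((\cA^0)^G\big)$. Hence both maps $(\cA^0)^G\to(\cA^0/E)^G\to(Z^1)^G$ are surjective, the second one being injective.

Now apply (F1) to $0\to E\to\cA^0\to\cA^0/E\to0$ and to the sequence of Lemma \ref{lem:H1}. We obtain $\Hb^1(G,E)=0$, and
$$
\Hb^n(G,E)\simeq\Hb^{n-1}(G,\cA^0/E)\simeq\Hb^{n-2}(G,\cZ)\qquad\text{for all }n\geq2.
$$
Since $G$ is transitive on $B$, (F2) identifies the last space with $\Hb^{n-2}(G_p,Z^2(\Omega,E))$.

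The group $N$ acts trivially on $\Omega$, and lies in $\cP_1$ by Lemma \ref{lem:disp}. Fix $\omega_0\in\Omega$. The map $\zeta\mapsto\zeta(\omega_0,\cdot,\cdot)$ identifies the $N$-module $Z^2(\Omega,E)$ with the alternating part of $\ell^\infty((\Omega\setminus\{\omega_0\})^2,E)$, which is a direct summand. So $\Hb^q(N,Z^2(\Omega,E))=0$ for $q\geq1$, by Lemma \ref{lem:unif} and (F2). As $Z^2(\Omega,E)^N=Z^2(\Omega,E^N)$, the theorem follows from (F3).
\end{proof}

\subsection{The Symmetric Local Action}

The representation $\rho$ of $\Sym(d)$ is irreducible. Its restriction to $\Sym(d-1)$ is the sum of the standard representation and its second exterior power, so it has no invariant vector. This is the non-degeneracy condition of Ol'shanskii (\cite{Ol77}), and we use it to average over the stabilizer of a direction, as in \cite{Zha25}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\Gamma$ is finite, Theorem \ref{thm:A} gives the vanishing for $n=1$ and $n\geq3$, and it gives $\Hb^2(G,\pi)\simeq Z^2(\Omega,\pi^N)^\Gamma$. The complex $(\wedge^*\C^d,\partial)$ of alternating chains on $\Omega$ is exact, so
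$$
\wedge^3\C^d/\,\partial(\wedge^4\C^d)\simeq\partial(\wedge^3\C^d)=\rho.
$$
Hence $\Hb^2(G,\pi)\simeq\Hom_\Gamma(\rho,\pi^N)=\Hom_{G_p}(\rho,\pi)$. It remains to show that the injective restriction map $\Hom_G(\pi_0,\pi)\to\Hom_{G_p}(\rho,\pi)$ is surjective.

Let $\iota\in\Hom_{G_p}(\rho,\pi)$. By Schur's lemma, it is a multiple of an isometry. Let $g\in G$ with $p':=gp\neq p$, and let $v'\in g\,\iota(\rho)$. Then $v'$ is fixed by $N_{\{p'\}}(G)$. For every $\gamma\in\Gamma$ that fixes the color $c_p(p')$, density provides $h\in N_{\{p'\}}(G)\cap G_p$ with $\loc(h,p)=\gamma$. Thus, for $v\in\rho$,
$$
\langle\iota v,v'\rangle=\langle h\iota v,hv'\rangle=\langle\iota\rho(\gamma)v,v'\rangle.
$$
Averaging over these $\gamma$ gives $\langle\iota v,v'\rangle=0$. So the subspaces $g\,\iota(\rho)$, $g\in G/G_p$, are pairwise orthogonal, and $\iota$ extends to $\pi_0$.

Finally, $\pi_0^N=\rho$, because $N$ has no finite orbit on $B\setminus\{p\}$. Therefore $\Hom_G(\pi_0,\pi_0)\simeq\Hom_\Gamma(\rho,\rho)=\C$, and $\pi_0$ is irreducible.
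\end{proof}

\section{Explicit Constructions}\label{sec:C}

\subsection{Raising the Dimension}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For a separable dual $\Gamma$-module $F$, put $Q(F):=\ell^\infty(\Omega,F)/F$. There is an exact sequence
\begin{equation}\label{eq:Q}
0\longrightarrow Q(F)\overset{d}\longrightarrow\ell^\infty_\alt(\Omega^2,F)\overset{d}\longrightarrow Z^2(\Omega,F)\longrightarrow0.
\end{equation}
The stabilizer in $\Gamma$ of a pair of distinct colors $(w,w')$ is conjugate to the set-wise stabilizer in $\Lambda$ of the support of $w-w'$. By hypothesis and (F2), the middle term of \eqref{eq:Q} has no cohomology in positive degrees. For $F=E^N$, Theorem \ref{thm:A} therefore gives
$$
\Hb^m(G,E)\simeq\Hb^{m-1}(\Gamma,Q(F))\qquad\text{for all }m\geq3.
$$

We compute the right-hand side by treating $F^W$ and $F':=F/F^W$ separately. Note that $\Omega=\Gamma/\Lambda$. So by (F2), the inclusion of constants $F\to\ell^\infty(\Omega,F)$ induces the restriction map $\Hb^*(\Gamma,F)\to\Hb^*(\Lambda,F)$, and likewise for $F^W$ and $F'$.

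Since $W$ is amenable, inflation $\Hb^*(\Lambda,F^W)\to\Hb^*(\Gamma,F^W)$ is an isomorphism by (F3). Restriction is a left inverse of it, and so is an isomorphism too. Hence
\begin{equation}\label{eq:inv}
\Hb^j(\Gamma,Q(F^W))=0\qquad\text{for all }j\geq0.
\end{equation}
Next, $(F')^W=0$. Indeed, if $v\in F$ is $W$-invariant modulo $F^W$, then $w\mapsto wv-v$ is a bounded homomorphism $W\to F^W$, and so is zero. By (F3), we get $\Hb^*(\Gamma,F')=0$, and hence $\Hb^*(\Gamma,Q(F'))\simeq\Hb^*(\Lambda,F')$. The first assertion now follows from the exact sequence $0\to Q(F^W)\to Q(F)\to Q(F')\to0$.

For $E=\R$, it gives the vanishing in degrees $m\geq3$, and Theorem \ref{thm:A} covers degree $1$. Any two colors are exchanged by an element of $W$, so $\ell^\infty_\alt(\Omega^2,\R)^\Gamma=0$. By \eqref{eq:Q} and \eqref{eq:inv}, we conclude that $\Hb^2(G,\R)\simeq Z^2(\Omega,\R)^\Gamma=0$.
\end{proof}

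The following lemma allows us to apply Theorem \ref{thm:C} repeatedly.

\begin{lem}\label{lem:stab}
Suppose that the point-wise stabilizer in $\Gamma$ of every finite set of at least two colors lies in $\cP_r$. Let $G\leq\hG$ be dense, and let $S\subset R$ be finite and non-empty. Then every subgroup $H$ between the point-wise and the set-wise stabilizer of $S$ in $G$ lies in $\cP_{r+1}$.
\end{lem}

\begin{proof}
Let $S'$ be the finite subtree obtained by adding to $S$ the medians of its triples. Put $H_1:=N_{S'}(G)$, and let $H_2$ consist of the elements that fix $S$ point-wise with trivial local actions on $S$. Both are normal subgroups of $H$, and $H/H_2$ is finite. By Lemma \ref{lem:disp}, the group $H_1$ has commuting $\Z$-conjugates. By density, the local actions identify $H_2/H_1$ with the product, over $x\in S'\setminus S$, of the point-wise stabilizers in $\Gamma$ of the sets $c_x(S'\setminus\{x\})$. Each of these sets has at least three elements, so the product lies in $\cP_r$.
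\end{proof}

\subsection{The Groups $\Lambda_n$}

We define permutation groups $\Gamma_n\leq\Sym(\Omega_n)$ inductively. At each stage, $\Lambda_n$ is a dense $3$-generated subgroup of the group $\hG$ attached to $\Gamma_n$ (Proposition \ref{prop:fg}). We write $R_n$ for the set of regular points of the corresponding tree, and $p_n$ for its base point. The action of $\Lambda_n$ on $R_n$ is faithful, since every branch point is a median of regular points.

Let $\Gamma_2:=\Sym(3)$ act on three colors. Given $\Lambda_n$, put
$$
\Omega_{n+1}:=W_n:=\bigoplus_{R_n}\Z/2\Z,\qquad\Gamma_{n+1}:=W_n\rtimes\Lambda_n.
$$

The representations will be of the form $\pi_n:=\Ind_{L_n}^{\Lambda_n}\chi_n$, for a subgroup $L_n$ and a character $\chi_n:L_n\to\{\pm1\}$. Let $L_2$ be the stabilizer of $p_2$, and let $\chi_2$ be the sign of the local action at $p_2$. Let $L_{n+1}$ consist of the elements of $\Lambda_{n+1}$ that fix $p_{n+1}$ and whose local action there lies in $L_n\leq\Gamma_{n+1}$. Put $\chi_{n+1}(g):=\chi_n(\loc(g,p_{n+1}))$.

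\begin{proof}[Proof of the Main Theorem]
We first check that the point-wise stabilizer in $\Gamma_n$ of every finite set of at least two colors lies in $\cP_{n-1}$. For $n=2$, these groups are finite. In $\Gamma_{n+1}$, we may assume after a translation that the set contains $0$. Its stabilizer is then a subgroup of $\Lambda_n$ that lies between the point-wise and the set-wise stabilizer of the union of the supports of its elements. So it lies in $\cP_n$, by induction and Lemma \ref{lem:stab}. By Lemmas \ref{lem:stab} and \ref{lem:unif}, the action of $\Lambda_n$ on $R_n$ therefore satisfies the hypothesis of Theorem \ref{thm:C} for every $n$.

\medskip
\emph{Vanishing.} For $n=2$, assertion 1 follows from Theorem \ref{thm:A} and assertion 3 from Theorem \ref{thm:B}. Theorem \ref{thm:C} gives assertion 3 for all $n\geq3$. It also gives assertion 1 by induction, since $F/F^W$ is a separable dual module.

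\medskip
\emph{Non-vanishing.} For $d=3$, the representation $\rho$ is the sign character. So $\pi_2=\pi_0$, and $\Hb^2(\Lambda_2,\pi_2)\neq0$ by Theorem \ref{thm:B}. By induction in stages, $\pi_{n+1}$ is induced from the stabilizer of $p_{n+1}$, acting through $\Gamma_{n+1}$ on
$$
F:=\Ind_{\Lambda_n}^{\Gamma_{n+1}}\pi_n=\ell^2(W_n)\otimes\pi_n.
$$
Let $N$ be the kernel of the local action at $p_{n+1}$. It has no finite orbit on the other branch points, so $\pi_{n+1}^N=F$. As $W_n$ is infinite, $F^{W_n}=0$. Theorem \ref{thm:C} now gives
$$
\Hb^{n+1}(\Lambda_{n+1},\pi_{n+1})\simeq\Hb^n(\Lambda_n,F).
$$
The $\Lambda_n$-module $F$ contains $\delta_0\otimes\pi_n$ as a direct summand, so this space is non-zero by induction.

\medskip
\emph{Irreducibility.} By Mackey's criterion (\cite{Mac51}), it suffices to show that the only finite $L_n$-orbit on $\Lambda_n/L_n$ is the trivial coset. The group $L_n$ contains the kernel of the local action at $p_n$, so it has no finite orbit on the other points of the tree. This settles the case $n=2$. It also shows that a finite $L_{n+1}$-orbit on $\Lambda_{n+1}/L_{n+1}$ lies in the fiber over $p_{n+1}$. This fiber is
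$$
\Gamma_{n+1}/L_n\simeq W_n\times\Lambda_n/L_n,
$$
on which $L_{n+1}$ acts through the diagonal action of $L_n$. Since $L_n$ has no finite orbit on $R_n$, its only finite orbit on $W_n$ is $\{0\}$. The claim follows by induction.

\medskip
We have shown that $\cd_\sep(\Lambda_n)=\cd_{\mathrm u}(\Lambda_n)=n$. The values $0$ and $\infty$ are attained by $\Z$ and by the free group of rank two, and the value $1$ is excluded, as recalled in the introduction.
\end{proof}

\end{document}
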